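\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\M}{\mathcal M}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Luttinger's zeta inequality for curved membranes]{Luttinger's zeta inequality for curved membranes\\ and concentration of Gauss curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study isoperimetric inequalities for the whole Dirichlet spectrum of a surface of \emph{variable curvature}. By a theorem of Luttinger, the disc maximizes the spectral zeta function among plane domains of given area. By theorems of Nehari and Bandle, the geodesic disc of constant curvature $K_0$ minimizes the first eigenvalue among simply connected surfaces of given area with curvature at most $K_0$. We prove the common extension of these results for simply connected surfaces: in the class of Nehari and Bandle, the geodesic disc is the unique maximizer of $\sum_j\lambda_j^{-q}$, for every real $q>1$. More generally, all convex time averages of the heat trace increase when the Gauss curvature and the mass density are replaced by their \emph{radially decreasing rearrangements}. The surfaces in question have no symmetries, so we symmetrize with respect to their Poincar\'e metric, and we control the outcome by a sharp \emph{concentration comparison} for the area. The same method gives an inequality of Brascamp--Lieb--Luttinger type for the Green function. Finally, we show that for nonconstant densities the average in time cannot be removed.
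\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a simply connected, noncompact Riemannian surface of finite area $A$, for instance the interior of a smooth Riemannian disc. We denote its Gauss curvature by $K$ and its Dirichlet eigenvalues by $\lambda_1\le\lambda_2\le\cdots$. The purpose of this paper is to find sharp upper bounds, in terms of $A$ and $K$, for the \emph{spectral zeta function} and for averages of the \emph{heat trace},
\[
\zeta_\Sigma(q):=\sum_{j\ge1}\lambda_j^{-q}\quad(q>1)\,,\qquad Z_\Sigma(t):=\sum_{j\ge1}e^{-\lambda_jt}\quad(t>0)\,.
\]

The Faber--Krahn inequality has two classical extensions. The first one allows curvature. If $K\le K_0$ and $K_0A<4\pi$, then
\begin{equation}\label{bandle}
\lambda_1(\Sigma)\ge\lambda_1(D_{K_0,A})\,,
\end{equation}
where $D_{K_0,A}$ is the geodesic disc of area $A$ in the complete simply connected surface of constant curvature $K_0$; see \cite{Neh,Ban}. The second one involves all the eigenvalues. If $\Sigma$ is a plane domain, Luttinger \cite{Lut} proved that $Z_\Sigma\le Z_{D_{0,A}}$, and consequently
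\begin{equation}\label{lutt}
\zeta_\Sigma(q)\le\zeta_{D_{0,A}}(q)\qquad\forall q>1\,.
\end{equation}
The problem we address is whether \eqref{lutt} holds under the hypotheses of \eqref{bandle}. As far as we know it has remained open, even for $q=2$ and $K\le0$. Neither classical method applies to it. Inequality \eqref{bandle} comes from the P\'olya--Szeg\H{o} principle, which rearranges one function at a time and does not preserve orthogonality. Inequality \eqref{lutt} comes from rearrangement inequalities for multiple integrals, whose proofs use the reflections of the ambient space, and a surface of variable curvature usually has none.

\subsection{The main results at a glance}
We give a positive answer. Precise and more general statements can be found in Section \ref{sec-main}.

\begin{theorem}\label{intro-1}
Assume that $K\le K_0$ and $K_0A<4\pi$. Then
\[
\zeta_\Sigma(q)\le\zeta_{D_{K_0,A}}(q)\qquad\forall q>1\,.
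\]
Equality holds for some $q>1$ if and only if $\Sigma$ is isometric to $D_{K_0,A}$.
\end{theorem}

Inequality \eqref{bandle} is the limiting case $q\to\infty$. The pointwise bound on $K$ can be relaxed, since only the \emph{concentration} of the curvature matters.

\begin{theorem}\label{intro-2}
Let $\M$ be a rotationally symmetric disc of area $A$ with radially nonincreasing curvature, possibly with a cone point of positive curvature at the pole. Assume that the total curvature of each region of $\Sigma$ is at most that of the centered disc of $\M$ with the same area. Then
\[
\int_0^\infty\Theta(t)\,Z_\Sigma(t)\,\frac{dt}t\le\int_0^\infty\Theta(t)\,Z_\M(t)\,\frac{dt}t
\]
for every convex function $\Theta\ge0$ with $\Theta(0)=0$.
\end{theorem}

We also allow a mass density on $\Sigma$, to be rearranged on $\M$. In that generality the inequality between the heat traces at a \emph{fixed} time is false (Proposition \ref{failure}). For constant density we do not know whether it holds; see Remark \ref{limits}.

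The proof starts from the observation that $\Sigma$ does have reflections, namely those of its Poincar\'e metric. They do not preserve the area, but they do preserve the Green function. Write the area measure of $\Sigma$ as $f\,dm$, where $m$ is the Poincar\'e area. Then the averages in Theorem \ref{intro-2} are convex functionals of the integral of $f$ along hyperbolic Brownian loops, and we show that such functionals are monotone with respect to the concentration of $f$. On the other hand, the curvature hypothesis bounds $\Delta\log f$ from below in an integral sense. Together with the hyperbolic isoperimetric inequality, this forces $f$ to be less concentrated than the corresponding density of $\M$.

\subsection{A short history of isoperimetric inequalities for membranes}
Schwarz \cite{Sch} showed that the principal frequency of a plane membrane decreases when its mass density is symmetrized. Nehari \cite{Neh} proved that, among simply connected membranes of given mass with log-subharmonic density, the homogeneous disc has the lowest principal frequency; this is \eqref{bandle} for $K_0=0$. Bandle \cite{Ban} developed the theory for general curvature bounds from the isoperimetric inequalities of Bol and Alexandrov, for which we refer to \cite{Oss}; see also Chavel and Feldman \cite{CF}. Isoperimetric inequalities in which the comparison surface has radially decreasing curvature are due to Benjamini and Cao \cite{BC}, Topping \cite{Top}, and Morgan, Hutchings and Howards \cite{MHH}. The function $P$ in \eqref{def-P} below is the one that appears in Topping's inequality.

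Luttinger's theorem rests on the Trotter formula and on a rearrangement inequality, proved in full generality by Brascamp, Lieb and Luttinger \cite{BLL}. Versions based on two-point symmetrization, valid in spaces of \emph{constant} curvature, were obtained by Burchard and Schmuckenschl\"ager \cite{BuS}, Morpurgo \cite{Mor}, Draghici \cite{Dra}, and Burchard and Hajaiej \cite{BH}. The closest to our purposes is \cite{Mor}. There, Morpurgo proves the rearrangement inequality for convex functions of sums that we use, and he symmetrizes a conformal factor in order to bound traces of conformally covariant operators on the sphere. Sharp \emph{lower} bounds for zeta functions of curved or inhomogeneous membranes, under normalizations of conformal type, were found by Laugesen and Morpurgo \cite{LM} and by Laugesen \cite{Lau}.

Our concentration estimate uses the level-set method of Nicola and Tilli \cite{NT}, in the hyperbolic form given to it by Kulikov \cite{Kul}. When the metric is $|F(z)|^2|dz|^2$ with $F$ holomorphic, the estimate is a case of Kulikov's theorem on Bergman spaces. We extend it to arbitrary distributions of curvature. At the critical exponent $q=1$, and for plane domains, a link between the two subjects is already visible. The regularized trace is given by an explicit formula of Dostani\'c \cite{Dos}, which Kalaj \cite{Kal} interprets as a Bergman-space entropy. For $q>1$ we have no such local formula.

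\subsection{Plan of the paper}
Section \ref{sec-prelim} introduces model surfaces, hyperbolic rearrangements and Brownian loops. Section \ref{sec-main} contains the statements. In Section \ref{sec-area} we establish the concentration comparison for the area, and in Section \ref{sec-loops} the monotonicity of loop functionals. The main results are proved in Section \ref{sec-proofs}. Three auxiliary lemmas are proved in Appendix \ref{app}.

\section{Preliminary geometric and probabilistic tools}\label{sec-prelim}

\subsection{Membranes and model surfaces}
By a \emph{membrane} we mean a smooth, simply connected, noncompact Riemannian surface $\Sigma$ without boundary and of finite area. We write $V$ for its area measure. Nothing is assumed about the behavior of the metric near the ideal boundary. A \emph{density} is a function $w\in L^\infty(\Sigma)$ with $w\ge0$ and $\int w\,dV>0$. The Dirichlet eigenvalues of $-\Delta\varphi=\lambda w\varphi$ are defined by
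\begin{equation}\label{minmax}
\lambda_j(\Sigma,w):=\inf_{\substack{X\subset C_c^\infty(\Sigma)\\ \dim X=j}}\ \sup_{\varphi\in X\setminus\{0\}}\frac{\int_\Sigma|\nabla\varphi|^2\,dV}{\int_\Sigma w\,\varphi^2\,dV}\,.
\end{equation}
They give rise to $\zeta_{\Sigma,w}$ and $Z_{\Sigma,w}$, and we drop $w$ from the notation when $w\equiv1$.

Let $A>0$, let $\alpha\in[0,2\pi)$, and let $k:(0,A)\to\R$ be bounded and nonincreasing. For $a\in[0,A]$ we set
\begin{equation}\label{def-P}
\kappa(a):=\alpha+\int_0^ak(b)\,db\,,\qquad P(a):=4\pi a-2\int_0^a\kappa(b)\,db\,.
\end{equation}
Note that $\kappa$ is concave.

\begin{definition}[Model surfaces]
Suppose that $P>0$ on $(0,A]$. The \emph{model} $\M$ with data $(A,\alpha,k)$ is the cylinder $(0,A)\times(\R/2\pi\mathbb Z)$ with the metric
\[
\frac{da^2}{P(a)}+\frac{P(a)}{4\pi^2}\,d\theta^2\,,
\]
completed by a pole at $a=0$.
\end{definition}

The centered disc $\{a<b\}$ has area $b$ and perimeter $\sqrt{P(b)}$. The curvature is $-P''/2=k$ and the cone angle at the pole is $2\pi-\alpha$, so that $\kappa(b)$ is the total curvature of this disc. The substitution
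\begin{equation}\label{conf}
z=re^{i\theta}\,,\qquad r=\exp\left(-2\pi\int_a^A\frac{db}{P(b)}\right)
\end{equation}
identifies $\M$ with the unit disc $\D\subset\C$, endowed with the metric $\rho_\M|dz|^2$, where $\rho_\M=P(a)/(4\pi^2r^2)$. We always use this identification, and we define the eigenvalues of $\M$ by \eqref{minmax} with test functions in $C_c^\infty(\D)$.

\begin{definition}[Curvature domination]\label{dom}
A membrane $\Sigma$ is \emph{dominated} by the model $\M$ if $V(\Sigma)=A$ and
\begin{equation}\label{hyp}
\int_EK\,dV\le\kappa(V(E))
\end{equation}
for every relatively compact open set $E\subset\Sigma$.
\end{definition}

\subsection{The hyperbolic disc and rearrangements}
We endow $\D$ with the Poincar\'e metric $4(1-|z|^2)^{-2}|dz|^2$, of curvature $-1$. Its distance is denoted by $\mathrm d$ and its area by $m$. Thus $m(\{|z|<r\})=4\pi r^2/(1-r^2)$. A relatively compact smooth open set of hyperbolic area $s$ and hyperbolic perimeter $L$ satisfies (see \cite{Oss})
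\begin{equation}\label{iso}
L^2\ge s(s+4\pi)\,.
\end{equation}

If $u\ge0$ is measurable, $u^*$ is its right-continuous nonincreasing rearrangement on $(0,\infty)$. We write $L^1_+$ for the nonnegative functions in $L^1(\D,m)$. The \emph{hyperbolic Schwarz rearrangement} of $u\in L^1_+$ is
\[
u^\#(z):=u^*\big(m(\{|\xi|<|z|\})\big)\,.
\]
If $w$ is a density on a membrane of area $A$, its \emph{rearrangement on} $\M$ is $w^\star(a,\theta):=w^*(a)$, where $w^*$ is now taken with respect to $V$.

\begin{definition}[Concentration]
For $u,v\in L^1_+$ we write $u\prec v$ if $\int_0^su^*\le\int_0^sv^*$ for all $s>0$.
\end{definition}

Recall that $\int_0^su^*=\sup\{\int_Eu\,dm:\ m(E)=s\}$. Recall also that, if $u\prec v$ and $0\le\phi\in L^\infty(\D)$, then
\begin{equation}\label{resonance}
\int\phi\,u\,dm\le\int_0^\infty\phi^*u^*\le\int_0^\infty\phi^*v^*=\sup\left\{\int\phi\,\tilde v\,dm:\ \tilde v\in L^1_+\,,\ \tilde v^*=v^*\right\}.
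\end{equation}
The three relations are, in this order, the Hardy--Littlewood inequality, Hardy's lemma, and the resonance of nonatomic $\sigma$-finite measure spaces; see \cite[Chapter 2, Sections 2--3]{BS}.

The following statement is a special case of \cite[Theorem 2]{BH}. The inequality for convex functions of sums is due to Morpurgo \cite[Theorem 3.13]{Mor}.

\begin{proposition}[Extended Riesz inequality]\label{riesz}
Let $u_1,\dots,u_N\in L^1_+$, and let $H_{ij}\ge0$ be nonincreasing functions on $(0,\infty)$. Let $F(y)=y_1\cdots y_N$, or $F(y)=\Theta(y_1+\dots+y_N)$ with $\Theta\ge0$ convex and $\Theta(0)=0$. Then
\[
\int_{\D^N}F\big(u_1(x_1),\dots,u_N(x_N)\big)\prod_{i<j}H_{ij}\big(\mathrm d(x_i,x_j)\big)\,dm^{\otimes N}
\]
does not decrease when every $u_i$ is replaced by $u_i^\#$. Suppose moreover that $N=2$, $F(y)=y_1y_2$, $u_1=u_2=u\ne0$, and that $H_{12}$ is positive and strictly decreasing. If the two integrals are finite and equal, then $u=u^\#\circ\iota$ a.e.\ for some hyperbolic isometry $\iota$.
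\end{proposition}

We now describe the model in hyperbolic terms. Let $f_\M:=\rho_\M(1-|z|^2)^2/4$, so that the area measure of $\M$ is $f_\M\,dm$. Let $a_\M(s)$ be the area, in $\M$, of the centered disc of hyperbolic area $s$. Since $r^2=s/(s+4\pi)$, formula \eqref{conf} reads
\begin{equation}\label{aM}
\int_{a_\M(s)}^A\frac{db}{P(b)}=\int_s^\infty\frac{d\xi}{\xi(\xi+4\pi)}\,.
\end{equation}
The function $a_\M$ is continuous and increasing, with $a_\M(0)=0$ and $a_\M(\infty)=A$. For the flat disc one has $a_\M(s)=As/(s+4\pi)$.

\begin{lemma}\label{model}
The function $f_\M$ is radially nonincreasing. Moreover, there is $q_0>1$ such that $\rho_\M\in L^{q}(\D,dx\,dy)$ and $f_\M\in L^q(\D,m)$ for all $q\in[1,q_0]$.
\end{lemma}
\begin{proof}
The proof is given in Appendix \ref{app}.
\end{proof}

\subsection{Green operators and Brownian loops}
Let $\Delta_{\mathbb H}$ be the hyperbolic Laplacian and $p_\tau(x,y)$ the kernel of $e^{\tau\Delta_{\mathbb H}}$. We use the following standard facts; see \cite{Cha}. The spectrum of $-\Delta_{\mathbb H}$ is $[1/4,\infty)$. The kernel $p_\tau$ is a decreasing function of $\mathrm d(x,y)$, and its diagonal value $c_\tau$ satisfies
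\begin{equation}\label{diag}
c_\tau\le\frac{e^{-\tau/4}}{4\pi\tau}\,,\qquad\lim_{\tau\to0}4\pi\tau\,c_\tau=1\,.
\end{equation}
The Green function
\[
G(x,y)=\int_0^\infty p_\tau(x,y)\,d\tau=\frac1{2\pi}\log\left|\frac{1-x\bar y}{x-y}\right|=\frac1{2\pi}\log\coth\frac{\mathrm d(x,y)}2
\]
is also the Dirichlet Green function of every conformal metric on $\D$.

For $u\in L^1_+\setminus\{0\}$, let $\lambda_j[u]$ be the min-max values over $C_c^\infty(\D)$ of the quotient of the Dirichlet integral by $\int u\varphi^2\,dm$. We set
\[
Z_u(t):=\sum_je^{-\lambda_j[u]t}\,,\qquad Q(u):=\iint G(x,y)^2\,u(x)\,u(y)\,dm(x)\,dm(y)\,.
\]
Suppose that a membrane is conformally identified with $\D$, and that $dV=f\,dm$. The Dirichlet integral is conformally invariant, hence
\begin{equation}\label{transfer}
\lambda_j(\Sigma,w)=\lambda_j[fw]\,.
\end{equation}
In the same way, $\lambda_j(\M,w^\star)=\lambda_j[f_\M w^\star]$.

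\begin{lemma}\label{green}
Let $B:=(-\Delta_{\mathbb H})^{-1/2}$, and let $u\in L^1_+\setminus\{0\}$ satisfy $Q(u)<\infty$. Then the quadratic form $\psi\mapsto\int u\,(B\psi)^2\,dm$ defines a Hilbert--Schmidt operator $R_u$ on $L^2(\D,m)$. Its nonzero eigenvalues are the numbers $1/\lambda_j[u]$, and $\|R_u\|_{\mathrm{HS}}^2=Q(u)$. For every integer $n\ge2$, with $x_{n+1}:=x_1$,
\begin{equation}\label{cyclic}
\sum_j\lambda_j[u]^{-n}=\int_{\D^n}\prod_{i=1}^nG(x_i,x_{i+1})\,u(x_i)\,dm^{\otimes n}\,.
\end{equation}
\end{lemma}
\begin{proof}
The proof is given in Appendix \ref{app}.
\end{proof}

Let $\mathbb P^\tau_x$ be the law of the hyperbolic Brownian bridge from $x$ to $x$ in time $\tau$ (see \cite{Hsu}), and put $\mu_\tau:=c_\tau\int\mathbb P_x^\tau\,dm(x)$. This is a $\sigma$-finite measure on continuous loops $\gamma:[0,\tau]\to\D$. For $0\le s_1<\dots<s_n<\tau$, the image of $\mu_\tau$ under $\gamma\mapsto(\gamma(s_1),\dots,\gamma(s_n))$ is
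\begin{equation}\label{marginals}
\prod_{i=1}^np_{s_{i+1}-s_i}(x_i,x_{i+1})\,dm^{\otimes n}\,,\qquad x_{n+1}:=x_1\,,\quad s_{n+1}:=s_1+\tau\,.
\end{equation}
The \emph{loop measure} \cite{LW} and the \emph{occupation functional} of $u\in L^1(\D,m)$ are
\[
\mu:=\int_0^\infty\mu_\tau\,\frac{d\tau}\tau\,,\qquad T_u(\gamma):=\int_0^\tau u(\gamma(s))\,ds\,.
\]
By \eqref{marginals} with $n=1$ and by H\"older's inequality,
\begin{equation}\label{jensen}
\int|T_u|^q\,d\mu_\tau\le\tau^qc_\tau\int|u|^q\,dm\qquad\forall q\ge1\,.
\end{equation}
Equality holds when $q=1$ and $u\ge0$.

The next lemma expresses the conformal invariance of $\mu$. It is known in essence \cite{LW,LeJ}, but we include a proof since our weights are merely measurable.

\begin{lemma}[Trace formula]\label{trace}
Let $u\in L^1_+\setminus\{0\}$. Then $\int T_u^2\,d\mu=Q(u)$. If this quantity is finite, then
\[
\int\Theta(T_u)\,d\mu=\int_0^\infty\Theta(t)\,Z_u(t)\,\frac{dt}t
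\]
for every Borel function $\Theta\ge0$ on $[0,\infty)$ with $\Theta(0)=0$.
\end{lemma}
\begin{proof}
The proof is given in Appendix \ref{app}.
\end{proof}

\section{The comparison theorem and its consequences}\label{sec-main}

We denote by $\mathcal C$ the set of convex functions $\Theta:[0,\infty)\to[0,\infty)$ with $\Theta(0)=0$.

\begin{theorem}[The spectral comparison]\label{main}
Let $\Sigma$ be a membrane dominated by a model $\M$, and let $w$ be a density on $\Sigma$. Then
\begin{equation}\label{main-ineq}
\int_0^\infty\Theta(t)\,Z_{\Sigma,w}(t)\,\frac{dt}t\le\int_0^\infty\Theta(t)\,Z_{\M,w^\star}(t)\,\frac{dt}t\qquad\forall\,\Theta\in\mathcal C\,.
\end{equation}
In particular,
\begin{equation}\label{zeta-ineq}
\zeta_{\Sigma,w}(q)\le\zeta_{\M,w^\star}(q)<\infty\qquad\forall q>1\,.
\end{equation}
\end{theorem}

\begin{theorem}[Rigidity]\label{rigid}
In the setting of Theorem \ref{main}, let $w\equiv1$. If the two sides of \eqref{main-ineq} are finite and equal for one strictly convex $\Theta\in\mathcal C$, then $\Sigma$ is isometric to $\M$. In particular, this is the case if $\zeta_\Sigma(q)=\zeta_\M(q)$ for one $q>1$.
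\end{theorem}

\begin{remark}[Three families of models]\label{examples}
Condition \eqref{hyp} holds in each of the following cases.
\begin{enumerate}[(a)]
\item $K\le K_0$ and $K_0A<4\pi$. We take $\alpha=0$ and $k\equiv K_0$. Then $P(a)=a(4\pi-K_0a)$ and $\M=D_{K_0,A}$, so that Theorem \ref{intro-1} follows from Theorems \ref{main} and \ref{rigid}.
\item $\alpha:=\int_\Sigma(K-K_0)^+\,dV<2\pi$ and $K_0A<4\pi-2\alpha$. We take $k\equiv K_0$. The model is a cone of constant curvature, as in Alexandrov's isoperimetric inequality.
\item $K$ is bounded, $\alpha=0$, and $k$ is the nonincreasing function on $(0,A)$ equimeasurable with $K$. Here we have to assume that $P>0$ on $(0,A]$. The model is obtained by rearranging the curvature of $\Sigma$.
\end{enumerate}
\end{remark}

\begin{remark}[Determinants]
Letting $q\to\infty$ in \eqref{zeta-ineq} gives $\lambda_1(\Sigma,w)\ge\lambda_1(\M,w^\star)$. For real $\eta<\lambda$, the function $\Theta(t)=e^{\eta t}-1-\eta t$ belongs to $\mathcal C$, and
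\[
\int_0^\infty\Theta(t)\,e^{-\lambda t}\,\frac{dt}t=-\log\Big(1-\frac\eta\lambda\Big)-\frac\eta\lambda\,.
\]
Hence, for every $\eta<\lambda_1(\M,w^\star)$, the Carleman determinant $\prod_j(1-\eta/\lambda_j)e^{\eta/\lambda_j}$ of $(\Sigma,w)$ is at least that of $(\M,w^\star)$.
\end{remark}

For $K_0=0$ we can dispense with the smoothness of the metric. By conformal mapping, the next result covers Nehari's membranes, as well as minimal discs in $\R^n$, with or without branch points.

\begin{corollary}[Log-subharmonic densities]\label{nehari}
Let $\log\rho$ be subharmonic in $\D$, with $A:=\int_\D\rho\,dx\,dy\in(0,\infty)$. The Dirichlet eigenvalues of $-\Delta\varphi=\lambda\rho\varphi$ in $\D$ satisfy
\[
\sum_j\lambda_j^{-q}\le\Big(\frac A\pi\Big)^q\zeta_{D_{0,\pi}}(q)\qquad\forall q>1\,.
\]
In particular,
\[
\sum_j\lambda_j^{-2}\le\Big(\frac1{48}-\frac5{32\pi^2}\Big)A^2\,.
\]
Equality holds when $\rho$ is constant.
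\end{corollary}

For integer $q$, the zeta function is a cyclic integral of Green functions. The cycle can be replaced by any graph.

\begin{theorem}[Multiple integrals of the Green function]\label{multi}
Let $\Sigma$ be a membrane dominated by a model $\M$, and let $G_\Sigma$ and $G_\M$ be their Dirichlet Green functions. Let $N\ge2$, let $w_1,\dots,w_N$ be densities on $\Sigma$, and let $\Phi_{ij}\ge0$ be nondecreasing functions on $(0,\infty)$. Then
\[
\int_{\Sigma^N}\prod_iw_i(x_i)\prod_{i<j}\Phi_{ij}\big(G_\Sigma(x_i,x_j)\big)\le\int_{\M^N}\prod_iw_i^\star(x_i)\prod_{i<j}\Phi_{ij}\big(G_\M(x_i,x_j)\big)\,,
\]
the integrals being taken with respect to the product area measures.
\end{theorem}

Finally, Theorem \ref{main} does not extend to heat traces at a fixed time.

\begin{proposition}[Failure at fixed times]\label{failure}
Let $\Sigma=\M$ be the Euclidean unit disc. There is a smooth positive density $w$ such that $Z_{\Sigma,w}(t)>Z_{\M,w^\star}(t)$ for all sufficiently small $t>0$.
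\end{proposition}

\begin{remark}[What is not proved]\label{limits}
For $w\equiv1$ we neither prove nor disprove that $Z_\Sigma(t)\le Z_\M(t)$ at each time, which is what Luttinger obtains in the plane. Nor do we treat multiply connected subdomains of a membrane. Some topological hypothesis is necessary, because flat cylinders of a given area can have arbitrarily small first eigenvalue.
\end{remark}

\section{Hyperbolic concentration of the area}\label{sec-area}

The curvature hypothesis enters only through the following estimate.

\begin{theorem}[Concentration of the area]\label{area}
Let $\Sigma$ be a membrane dominated by a model $\M$. Then $\Sigma$ is conformally equivalent to $\D$, and under any such identification
\begin{equation}\label{area-ineq}
V(E)\le a_\M(m(E))\qquad\text{for every Borel set }E\subset\D\,.
\end{equation}
Consequently, if $dV=f\,dm$ and $w$ is a density on $\Sigma$, then
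\begin{equation}\label{weighted}
fw\prec f_\M w^\star\,.
\end{equation}
\end{theorem}

We first consider a relatively compact part of $\Sigma$.

\begin{lemma}\label{local}
Let $\rho$ be smooth and positive on $\overline\D$. Suppose that the metric $\rho|dz|^2$ has area $A'\le A$, and that it satisfies \eqref{hyp} for all relatively compact open sets $E\subset\D$. Then it satisfies \eqref{area-ineq}.
\end{lemma}

\begin{proof}
The function $f:=\rho(1-|z|^2)^2/4$ is smooth, positive and bounded in $\D$, and it tends to zero at $\partial\D$. For $s\ge0$ and $0<t<\max f$ we set
\[
a(s):=\int_0^sf^*\,,\qquad h(s):=s+\kappa(a(s))\,,\qquad E_t:=\{f>t\}\,,\qquad\sigma(t):=m(E_t)\,.
\]
The sets $E_t$ are relatively compact, $V(E_t)=a(\sigma(t))$, and $f^*(s)>t$ if and only if $s<\sigma(t)$. We have to prove that $a\le a_\M$. All gradients and lengths below are hyperbolic.

\smallskip\noindent\emph{Step 1: regular level sets.}
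We argue as in \cite{NT,Kul}, keeping track of the curvature. The formula for the curvature of a conformal metric reads
\[
-\Delta_{\mathbb H}\log f=2+2Kf\,.
\]
Let $t\in(0,\max f)$ be a regular value of $f$. By Sard's theorem, almost every $t$ is one. The divergence theorem and \eqref{hyp} give
\begin{equation}\label{flux}
0<\frac1t\int_{\partial E_t}|\nabla f|\,d\ell=2\sigma(t)+2\int_{E_t}K\,dV\le2h(\sigma(t))\,.
\end{equation}
All values close to $t$ are regular too, so the coarea formula yields $-\sigma'(t)=\int_{\partial E_t}|\nabla f|^{-1}d\ell$. By \eqref{iso}, the Cauchy--Schwarz inequality and \eqref{flux},
\begin{equation}\label{level}
\sigma(t)\big(\sigma(t)+4\pi\big)\le\ell(\partial E_t)^2\le-2t\,\sigma'(t)\,h(\sigma(t))\,.
\end{equation}

\smallskip\noindent\emph{Step 2: $h\ge0$ on $[0,\infty)$.}
In this step and the next we pass from $\sigma$ to $f^*$, as in Talenti's method \cite{Tal}. The intervals on which $f^*$ is constant are handled as in the proof of \cite[Proposition 6.3]{MV}.

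Let $S$ be the closure of $\{0\}\cup\{\sigma(t):\ t\text{ regular}\}$. By \eqref{flux}, continuity, and $h(0)=\alpha$, we have $h\ge0$ on $S$. The set $S$ is unbounded, because $\sigma(t)\to\infty$ as $t\to0$. Let $(s_1,s_2)$ be a component of $(0,\infty)\setminus S$. We claim that $f^*$ is constant on it. Otherwise there are $s_1<s'<s''<s_2$ and a regular value $t$ with $f^*(s'')<t<f^*(s')$. This gives $s'<\sigma(t)\le s''$, which is impossible since $\sigma(t)\in S$. Therefore $a$ is affine on $[s_1,s_2]$, and $h$ is concave there. As $h\ge0$ at both endpoints, $h\ge0$ on the whole interval.

\smallskip\noindent\emph{Step 3: a differential inequality for $f^*$.}
By Step 2, the $C^1$ function
\[
\Psi(s):=\int_1^s\frac{2h(\xi)}{\xi(\xi+4\pi)}\,d\xi
\]
is nondecreasing on $(0,\infty)$. Thus $\Psi\circ\sigma$ is nonincreasing, and by \eqref{level} its derivative is at most $-1/t$ almost everywhere. It follows that
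\[
\log t'-\log t\le\Psi(\sigma(t))-\Psi(\sigma(t'))\qquad\text{for }0<t<t'<\max f\,.
\]
Let $0<s'<s''$ with $f^*(s')>f^*(s'')$. Choose $t=f^*(s'')$ and $t'\in(t,f^*(s'))$, so that $\sigma(t)\le s''$ and $\sigma(t')>s'$. Letting $t'\uparrow f^*(s')$ we get
\[
0\le\log f^*(s')-\log f^*(s'')\le\Psi(s'')-\Psi(s')\,.
\]
This also holds, trivially, when $f^*(s')=f^*(s'')$. Hence $f^*$ is locally Lipschitz on $(0,\infty)$, and
\begin{equation}\label{ode}
s(s+4\pi)\,(f^*)'(s)+2h(s)f^*(s)\ge0\qquad\text{for a.e. }s>0\,.
\end{equation}

\smallskip\noindent\emph{Step 4: integration.}
Consider the locally Lipschitz function
\[
\Lambda(s):=s(s+4\pi)f^*(s)-P(a(s))\,.
\]
Since $a'=f^*$ and $P'=4\pi-2\kappa$, its derivative is exactly the left-hand side of \eqref{ode}. Moreover $\Lambda(0^+)=0$, because $f$ is bounded. So $\Lambda\ge0$, that is,
\[
\frac{a'(s)}{P(a(s))}\ge\frac1{s(s+4\pi)}\qquad\forall s>0\,.
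\]
We integrate over $(s,\infty)$, and we use $A'\le A$ and \eqref{aM}:
\[
\int_{a(s)}^A\frac{db}{P(b)}\ge\int_{a(s)}^{A'}\frac{db}{P(b)}\ge\int_s^\infty\frac{d\xi}{\xi(\xi+4\pi)}=\int_{a_\M(s)}^A\frac{db}{P(b)}\,.
\]
Since $P>0$, we conclude that $a(s)\le a_\M(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{area}]
By uniformization, $\Sigma$ is conformally equivalent to $\{|z|<R_0\}$ with $R_0\in\{1,\infty\}$. For $R<R_0$, let
\[
dm_R=\frac{4R^2}{(R^2-|z|^2)^2}\,dx\,dy
\]
be the Poincar\'e area of $\{|z|<R\}$. After a dilation, Lemma \ref{local} gives $V(E)\le a_\M(m_R(E))$ for every Borel set $E\subset\{|z|<R\}$.

If $R_0=\infty$, we take $E=\{|z|<1\}$ and let $R\to\infty$. Then $m_R(E)\to0$, so that $V(E)=0$, which is absurd. Hence $R_0=1$. Letting $R\uparrow1$ we obtain \eqref{area-ineq} for relatively compact $E$, and then for all $E$ by monotone convergence.

Finally, let $m(E)=s<\infty$, and let $E^\#$ be the centered disc with $m(E^\#)=s$. Then
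\[
\int_Efw\,dm\le\int_0^{V(E)}w^*\le\int_0^{a_\M(s)}w^*=\int_{E^\#}f_\M w^\star\,dm\le\int_0^s(f_\M w^\star)^*\,.
\]
Taking the supremum over $E$ gives \eqref{weighted}.
\end{proof}

\section{Convex functionals of Brownian loops}\label{sec-loops}

\begin{proposition}[Monotonicity under concentration]\label{mono}
Let $u,v\in L^1_+$, with $v$ radially nonincreasing and $u\prec v$. Then
\[
\int\Theta(T_u)\,d\mu\le\int\Theta(T_v)\,d\mu\qquad\forall\,\Theta\in\mathcal C\,.
\]
\end{proposition}

\begin{proof}
Every $\Theta\in\mathcal C$ is nondecreasing, and it is an increasing limit of Lipschitz functions in $\mathcal C$. We may therefore assume that $\Theta$ is Lipschitz. Fix $\tau>0$ and set
\[
J(g):=\int\Theta(T_g)\,d\mu_\tau\qquad(g\in L^1_+)\,,
\]
which is finite by \eqref{jensen}. It suffices to prove that $J(u)\le J(v)$.

\smallskip\noindent\emph{Step 1: $J(g)\le J(g^\#)$ for every $g\in L^1_+$.}
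For $N\ge3$ and $\varepsilon:=\tau/N$, let
\[
T_{g,N}(\gamma):=\varepsilon\sum_{i=0}^{N-1}g(\gamma(i\varepsilon))\,.
\]
We claim that $T_{g,N}\to T_g$ in $L^1(\mu_\tau)$. If $g\ge0$ is continuous and compactly supported, the convergence holds pointwise. All these functions are nonnegative and have the same integral $\tau c_\tau\int g\,dm$, so Scheff\'e's lemma applies. The general case follows by density, because the linear maps $g\mapsto T_{g,N}$ and $g\mapsto T_g$ from $L^1(m)$ to $L^1(\mu_\tau)$ have norm at most $\tau c_\tau$.

Since $\Theta$ is Lipschitz, the claim and \eqref{marginals} give
\[
J(g)=\lim_{N\to\infty}\int_{\D^N}\Theta\Big(\varepsilon\sum_{i=1}^Ng(x_i)\Big)\prod_{i=1}^Np_\varepsilon(x_i,x_{i+1})\,dm^{\otimes N}\,,
\]
and likewise for $g^\#$. We apply Proposition \ref{riesz}, taking for $H_{ij}$ the profile of $p_\varepsilon$ when $i$ and $j$ are cyclic neighbors, and $H_{ij}=1$ otherwise. Then we let $N\to\infty$.

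\smallskip\noindent\emph{Step 2: linearization at $u$.}
Let $\Theta'_+$ be the right derivative of $\Theta$, which is bounded and nonnegative. By \eqref{jensen}, the map
\[
g\mapsto\int\Theta'_+(T_u)\,T_g\,d\mu_\tau
\]
is a positive bounded linear functional on $L^1(m)$. It is therefore of the form $g\mapsto\int\phi\,g\,dm$, with $0\le\phi\in L^\infty(\D)$.

Let $\tilde v\in L^1_+$ satisfy $\tilde v^*=v^*$. Then $\tilde v^\#=v$ a.e., so Step 1 and the convexity of $\Theta$ yield
\[
J(v)\ge J(\tilde v)\ge J(u)+\int\phi\,\tilde v\,dm-\int\phi\,u\,dm\,.
\]
Taking the supremum over $\tilde v$ and using \eqref{resonance}, we obtain $J(v)\ge J(u)$.
\end{proof}

\section{Proofs of the main results}\label{sec-proofs}

By Theorem \ref{area}, a dominated membrane can be identified with $\D$. We do so, and we write $dV=f\,dm$.

\begin{proof}[Proof of Theorem \ref{main}]
Put $u:=fw$ and $v:=f_\M w^\star$. By Theorem \ref{area} we have $u\prec v$, and by Lemma \ref{model} the function $v$ is radially nonincreasing.

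We first check that $Q(v)<\infty$. We have $v\,dm=\rho_\M w^\star\,dx\,dy$ with $\rho_\M w^\star\in L^{q_0}(\D,dx\,dy)$. Also,
\[
0\le G(x,y)\le\frac1{2\pi}\log\frac2{|x-y|}\,.
\]
By H\"older's inequality, $\int G(x,y)^2v(y)\,dm(y)$ is bounded in $x$, and so $Q(v)<\infty$. Proposition \ref{mono} with $\Theta(t)=t^2$, together with Lemma \ref{trace}, now gives $Q(u)\le Q(v)<\infty$.

The trace formula thus applies to both $u$ and $v$. In view of \eqref{transfer}, inequality \eqref{main-ineq} is then the conclusion of Proposition \ref{mono}.

For $\Theta(t)=t^q$, the two sides of \eqref{main-ineq} are $\Gamma(q)\zeta_{\Sigma,w}(q)$ and $\Gamma(q)\zeta_{\M,w^\star}(q)$. If $1<q\le q_0$, then \eqref{diag}, \eqref{jensen} and Lemma \ref{model} yield
\[
\Gamma(q)\,\zeta_{\M,w^\star}(q)\le\frac1{4\pi}\int_0^\infty\tau^{q-2}e^{-\tau/4}\,d\tau\,\int v^q\,dm<\infty\,.
\]
The series then converges for all larger $q$ as well.
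\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
For $t>0$, let
\[
W(t):=\int(T_{f_\M}-t)^+\,d\mu-\int(T_f-t)^+\,d\mu\,.
\]
Both integrals are finite, since $(T-t)^+\le T^2/(4t)$, and they are convex in $t$. Hence $W$ is continuous. By Proposition \ref{mono}, $W\ge0$.

Write
\[
\Theta(T)=\Theta'_+(0)\,T+\int_{(0,\infty)}(T-t)^+\,\Theta''(dt)\,.
\]
By \eqref{diag}, $\int T_f\,d\mu=A\int_0^\infty c_\tau\,d\tau=\infty$. The finiteness assumption therefore forces $\Theta'_+(0)=0$, and the equality assumption becomes $\int W(t)\,\Theta''(dt)=0$. Since $\Theta$ is strictly convex, the measure $\Theta''$ charges every open interval. Thus $W\equiv0$. As $T^2=2\int_0^\infty(T-t)^+dt$, we deduce that
\begin{equation}\label{Qeq}
Q(f)=Q(f_\M)\,.
\end{equation}

Let $g:=(f^\#+f_\M)/2$. The functions $f^\#$, $g$ and $f_\M$ are radially nonincreasing, and $f\prec f^\#\prec g\prec f_\M$. By Proposition \ref{mono} and \eqref{Qeq},
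\[
Q(f)=Q(f^\#)=Q(g)=Q(f_\M)\,.
\]
By Lemma \ref{green}, the operators $R_{f^\#}$ and $R_{f_\M}$ and their midpoint $R_g$ have the same Hilbert--Schmidt norm. The parallelogram law gives $R_{f^\#}=R_{f_\M}$. Hence $\int(f^\#-f_\M)\varphi^2\,dm=0$ for all $\varphi\in C_c^\infty(\D)$, and so $f^\#=f_\M$ a.e.

Next we apply the equality case of Proposition \ref{riesz}, with the kernel $G^2$, to the identity $Q(f)=Q(f^\#)$. It provides a hyperbolic isometry $\iota$ such that $f=f_\M\circ\iota$ a.e. By continuity, this holds at every point other than $\iota^{-1}(0)$. The metrics of $\Sigma$ and $\M$ are $f$ and $f_\M$ times the Poincar\'e metric, so $\iota$ is an isometry from $\Sigma$ onto $\M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nehari}]
Fix $R<1$, and let $\log\rho_\varepsilon$ be the standard mollification of $\log\rho$. For small $\varepsilon$, the function $\rho_\varepsilon$ is smooth and positive on $\{|z|\le R\}$, and the metric $\rho_\varepsilon|dz|^2$ has nonpositive curvature. Moreover, $\rho_\varepsilon$ decreases to $\rho$ as $\varepsilon\downarrow0$. Let $A_\varepsilon$ be the integral of $\rho_\varepsilon$ over $\{|z|<R\}$, so that $\lim_{\varepsilon\to0}A_\varepsilon\le A$. Theorem \ref{area}, with the flat model of area $A_\varepsilon$, gives
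\[
\int_E\rho\,dx\,dy\le\int_E\rho_\varepsilon\,dx\,dy\le A_\varepsilon\,\frac{m_R(E)}{m_R(E)+4\pi}\qquad\text{for }E\subset\{|z|<R\}\,.
\]
We let $\varepsilon\to0$ and then $R\to1$. We find that $u:=\rho(1-|z|^2)^2/4$ satisfies $u\prec f_\M$, where $\M=D_{0,A}$. The first inequality now follows from Proposition \ref{mono} and Lemma \ref{trace}, exactly as in the proof of Theorem \ref{main}.

For the second one we use Rayleigh's formula for the zeros of Bessel functions \cite[Section 15.51]{Wat}, namely $\sum_nj_{\nu,n}^{-4}=1/(16(\nu+1)^2(\nu+2))$. It gives
\[
\zeta_{D_{0,\pi}}(2)=\frac1{32}+2\sum_{\nu\ge1}\frac1{16(\nu+1)^2(\nu+2)}=\frac{\pi^2}{48}-\frac5{32}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{multi}]
By monotone convergence we may assume that the functions $\Phi_{ij}$ are bounded. Both Green functions coincide with $G$, and $\Phi_{ij}(G)$ is a nonincreasing function of the hyperbolic distance. Set
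\[
I(g_1,\dots,g_N):=\int_{\D^N}\prod_ig_i(x_i)\prod_{i<j}\Phi_{ij}\big(G(x_i,x_j)\big)\,dm^{\otimes N}\,.
\]
Let $u_i:=fw_i$ and $v_i:=f_\M w_i^\star$. Then $u_i\prec v_i$ and $v_i^\#=v_i$ a.e. We have to show that $I(u_1,\dots,u_N)\le I(v_1,\dots,v_N)$.

When all its arguments but one are fixed in $L^1_+$, the form $I$ is integration against a bounded nonnegative function. Applying \eqref{resonance} to one argument after the other, we obtain
\[
I(u_1,\dots,u_N)\le\sup\big\{I(\tilde v_1,\dots,\tilde v_N):\ \tilde v_i\in L^1_+\,,\ \tilde v_i^*=v_i^*\big\}\,.
\]
By Proposition \ref{riesz}, the supremum is at most $I(v_1,\dots,v_N)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{failure}]
Let $w_0\ge1$ be smooth, nonconstant and radially nonincreasing, with $w_0=1$ near $\partial\D$. Pick $z_0$ with $\nabla w_0(z_0)\ne0$, and let $(\varrho,\vartheta)$ be polar coordinates about $z_0$. Fix $\delta>0$ so small that $\{\varrho\le\delta\}\subset\D$ and that $w_0$ is nonconstant on every circle about $z_0$ of radius at most $\delta$. Take $\chi\in C_c^\infty((0,\delta))$, not identically zero, and define
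\[
w_n(\varrho,\vartheta):=w_0\big(\varrho,\vartheta+n\chi(\varrho)\big)\,.
\]
This change of variables preserves the area, so $w_n^\star=w_0$. Differentiating in $\varrho$ shows that $\|\nabla\log w_n\|_{L^2}\to\infty$, where norms and derivatives are now Euclidean. Since $\log w_n$ has compact support,
\[
\|\nabla\log w_n\|_{L^2}^2\le\|\log w_0\|_{L^2}\,\|\Delta\log w_n\|_{L^2}\,.
\]
Let $K_n$ and $V_n$ be the curvature and the area measure of the metric $w_n|dz|^2$. As the functions $w_n$ are uniformly bounded, it follows that
\[
\int K_n^2\,dV_n=\frac14\int_\D\frac{(\Delta\log w_n)^2}{w_n}\,dx\,dy\longrightarrow\infty\,.
\]
We fix $n$ such that this integral exceeds its value for $n=0$.

Now $Z_{\Sigma,w_n}$ is the Dirichlet heat trace of the metric $w_n|dz|^2$. Up to an error $O(t^{3/2})$, its expansion as $t\to0$ is the sum of the interior terms
\[
\frac{V_n(\D)}{4\pi t}+\frac1{12\pi}\int K_n\,dV_n+\frac t{60\pi}\int K_n^2\,dV_n
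\]
and of terms that depend only on the metric near $\partial\D$; see \cite{BG}. The boundary terms and the area do not depend on $n$, and $\int K_n\,dV_n=0$. Hence $Z_{\Sigma,w_n}(t)-Z_{\Sigma,w_0}(t)=ct+O(t^{3/2})$ with $c>0$.
\end{proof}

\appendix

\section{Proofs of the auxiliary lemmas}\label{app}

\begin{proof}[Proof of Lemma \ref{model}]
Let $\beta:=1-\alpha/(2\pi)\in(0,1]$. Since $P(a)=4\pi\beta a+O(a^2)$, formula \eqref{conf} shows that $a$ is comparable to $r^{2\beta}$ near the pole. Thus $\rho_\M\le Cr^{2\beta-2}$ in $\D$. Moreover, $f_\M$ is integrable with respect to $m$ and bounded away from the pole. The integrability statements follow, for any $q_0>1$ with $q_0(1-\beta)<1$.

On the boundary of the centered disc of hyperbolic area $s$, the value of $f_\M$ is $\psi(s):=a_\M'(s)$. By \eqref{aM} we have $s(s+4\pi)\psi=P(a_\M)$. Differentiating, we get
\[
s(s+4\pi)\,\psi'(s)=-2h(s)\psi(s)\,,\qquad h(s):=s+\kappa(a_\M(s))\,.
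\]
It is therefore enough to show that $h\ge0$. The function $h$ is continuous on $[0,\infty)$ and locally Lipschitz on $(0,\infty)$. It satisfies $h(0)=\alpha\ge0$, and $h'=1+k(a_\M)\psi$ a.e.

Suppose that $(s_0,s_1)$ is a component of $\{h<0\}$, with $s_1\le\infty$. Then $h(s_0)=0$, and $\psi$ is increasing on $(s_0,s_1)$. There must be a point $\xi\in(s_0,s_1)$ with $k(a_\M(\xi))\psi(\xi)<-1$. Since $k$ is nonincreasing and $k(a_\M(\xi))<0$,
\[
k(a_\M(s))\,\psi(s)\le k(a_\M(\xi))\,\psi(\xi)<-1\qquad\forall s\in(\xi,s_1)\,.
\]
So $h$ is decreasing on $(\xi,s_1)$, which forces $s_1=\infty$. But then $\psi$ is positive and increasing on $(s_0,\infty)$, contradicting $\int_0^\infty\psi=A$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{green}]
The operator $B$ is bounded on $L^2(\D,m)$. It maps this space isometrically onto the completion of $C_c^\infty(\D)$ in the Dirichlet norm.

Put $S_u:=\sqrt u\,B$. If $u$ is bounded, then $S_uS_u^*$ has the kernel $\sqrt{u(x)}\,G(x,y)\sqrt{u(y)}$, so that $\|S_u\|^4\le Q(u)$. In general we apply this bound to $u_l:=\min\{u,l\}$, and monotone convergence shows that $S_u$ is bounded. We can write $S_{u_l}=b_lS_u$, where the multipliers $0\le b_l\le1$ tend to $1$ pointwise. Letting $l\to\infty$, we see that $S_uS_u^*$ still has the kernel above.

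Thus $S_uS_u^*$ is a nonnegative Hilbert--Schmidt operator of squared norm $Q(u)$. For $n\ge2$, the trace of its $n$-th power is the right-hand side of \eqref{cyclic}. The operator $R_u=S_u^*S_u$ has the same nonzero eigenvalues. By the min-max principle and the isometry $B$, these are the numbers $1/\lambda_j[u]$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{trace}]
For an integer $n\ge2$, we write
\[
T_u^n=n!\int_{0<s_1<\dots<s_n<\tau}\prod_{i=1}^nu(\gamma(s_i))\,ds_1\cdots ds_n
\]
and use \eqref{marginals}. We change variables from $(s_1,\dots,s_n,\tau)$ to $(s_1,t_1,\dots,t_n)$, where $t_i:=s_{i+1}-s_i$ and $s_{n+1}=s_1+\tau$. The Jacobian is $1$, we have $\tau=t_1+\dots+t_n$, and $s_1$ ranges over $(0,t_n)$. By Tonelli's theorem,
\[
\int T_u^n\,d\mu=n!\int_{(0,\infty)^n}\frac{t_n}{t_1+\dots+t_n}\left(\int_{\D^n}\prod_{i=1}^np_{t_i}(x_i,x_{i+1})\,u(x_i)\,dm^{\otimes n}\right)dt_1\cdots dt_n\,.
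\]
The inner integral is invariant under cyclic permutations of the $t_i$. The fraction can therefore be replaced by $1/n$, and we obtain
\[
\int T_u^n\,d\mu=(n-1)!\int_{\D^n}\prod_{i=1}^nG(x_i,x_{i+1})\,u(x_i)\,dm^{\otimes n}\,.
\]
For $n=2$ this is the first assertion.

Now assume that $Q(u)<\infty$. By \eqref{cyclic},
\[
\int T_u^n\,d\mu=(n-1)!\sum_j\lambda_j[u]^{-n}=\int_0^\infty t^n\,Z_u(t)\,\frac{dt}t\qquad\forall n\ge2\,.
\]
Let $\nu$ be the image of $\mu$ under $T_u$. We have shown that the finite measures $t^2\nu(dt)$ and $tZ_u(t)\,dt$ on $[0,\infty)$ have the same moments. The moment of order $l\ge0$ is at most $(l+1)!\,\lambda_1[u]^{-l}Q(u)$. Hence their moment generating functions are finite and equal near the origin, and the two measures coincide. It follows that $\nu(dt)=Z_u(t)\,dt/t$ on $(0,\infty)$, which is the second assertion.
\end{proof}

\begin{thebibliography}{99}

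\bibitem{Ban} C.~Bandle, \emph{Isoperimetric Inequalities and Applications}, Pitman, Boston, 1980.

\bibitem{BC} I.~Benjamini, J.~Cao, \emph{A new isoperimetric comparison theorem for surfaces of variable curvature}, Duke Math. J. \textbf{85} (1996), 359--396.

\bibitem{BS} C.~Bennett, R.~Sharpley, \emph{Interpolation of Operators}, Academic Press, Boston, 1988.

\bibitem{BG} T.~P.~Branson, P.~B.~Gilkey, \emph{The asymptotics of the Laplacian on a manifold with boundary}, Comm. Partial Differential Equations \textbf{15} (1990), 245--272.

\bibitem{BLL} H.~J.~Brascamp, E.~H.~Lieb, J.~M.~Luttinger, \emph{A general rearrangement inequality for multiple integrals}, J. Funct. Anal. \textbf{17} (1974), 227--237.

\bibitem{BH} A.~Burchard, H.~Hajaiej, \emph{Rearrangement inequalities for functionals with monotone integrands}, J. Funct. Anal. \textbf{233} (2006), 561--582.

\bibitem{BuS} A.~Burchard, M.~Schmuckenschl\"ager, \emph{Comparison theorems for exit times}, Geom. Funct. Anal. \textbf{11} (2001), 651--692.

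\bibitem{Cha} I.~Chavel, \emph{Eigenvalues in Riemannian Geometry}, Academic Press, Orlando, 1984.

\bibitem{CF} I.~Chavel, E.~A.~Feldman, \emph{Isoperimetric inequalities on curved surfaces}, Adv. Math. \textbf{37} (1980), 83--98.

\bibitem{Dos} M.~R.~Dostani\'c, \emph{Regularized trace of the inverse of the Dirichlet Laplacian}, Comm. Pure Appl. Math. \textbf{64} (2011), 1148--1164.

\bibitem{Dra} C.~Draghici, \emph{Rearrangement inequalities with application to ratios of heat kernels}, Potential Anal. \textbf{22} (2005), 351--374.

\bibitem{Hsu} E.~P.~Hsu, \emph{Stochastic Analysis on Manifolds}, Amer. Math. Soc., Providence, 2002.

\bibitem{Kal} D.~Kalaj, \emph{Regularized Dirichlet traces: stability of the ball and boundary corrections}, preprint (2026), arXiv:2612.05982.

\bibitem{Kul} A.~Kulikov, \emph{Functionals with extrema at reproducing kernels}, Geom. Funct. Anal. \textbf{32} (2022), 938--949.

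\bibitem{Lau} R.~S.~Laugesen, \emph{Eigenvalues of the Laplacian on inhomogeneous membranes}, Amer. J. Math. \textbf{120} (1998), 305--344.

\bibitem{LM} R.~S.~Laugesen, C.~Morpurgo, \emph{Extremals for eigenvalues of Laplacians under conformal mapping}, J. Funct. Anal. \textbf{155} (1998), 64--108.

\bibitem{LW} G.~F.~Lawler, W.~Werner, \emph{The Brownian loop soup}, Probab. Theory Related Fields \textbf{128} (2004), 565--588.

\bibitem{LeJ} Y.~Le Jan, \emph{Markov Paths, Loops and Fields}, Lecture Notes in Math. 2026, Springer, Heidelberg, 2011.

\bibitem{Lut} J.~M.~Luttinger, \emph{Generalized isoperimetric inequalities}, J. Math. Phys. \textbf{14} (1973), 586--593.

\bibitem{MHH} F.~Morgan, M.~Hutchings, H.~Howards, \emph{The isoperimetric problem on surfaces of revolution of decreasing Gauss curvature}, Trans. Amer. Math. Soc. \textbf{352} (2000), 4889--4909.

\bibitem{Mor} C.~Morpurgo, \emph{Sharp inequalities for functional integrals and traces of conformally invariant operators}, Duke Math. J. \textbf{114} (2002), 477--553.

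\bibitem{MV} M.~Muratori, B.~Volzone, \emph{Concentration comparison for nonlinear diffusion on model manifolds and P\'olya-Szeg\H{o} inequality}, preprint (2025), arXiv:2507.19279.

\bibitem{Neh} Z.~Nehari, \emph{On the principal frequency of a membrane}, Pacific J. Math. \textbf{8} (1958), 285--293.

\bibitem{NT} F.~Nicola, P.~Tilli, \emph{The Faber--Krahn inequality for the short-time Fourier transform}, Invent. Math. \textbf{230} (2022), 1--30.

\bibitem{Oss} R.~Osserman, \emph{The isoperimetric inequality}, Bull. Amer. Math. Soc. \textbf{84} (1978), 1182--1238.

\bibitem{Sch} B.~Schwarz, \emph{Bounds for the principal frequency of the nonhomogeneous membrane and for the generalized Dirichlet integral}, Pacific J. Math. \textbf{7} (1957), 1653--1676.

\bibitem{Tal} G.~Talenti, \emph{Elliptic equations and rearrangements}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{3} (1976), 697--718.

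\bibitem{Top} P.~Topping, \emph{The isoperimetric inequality on a surface}, Manuscripta Math. \textbf{100} (1999), 23--33.

\bibitem{Wat} G.~N.~Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge Univ. Press, Cambridge, 1944.

\end{thebibliography}

\end{document}
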